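\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Calabi--Yau ball quotients]{Calabi--Yau ball quotients and the rationality problem for manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of the complex ball quotients parametrizing fourfolds of $K3^{[2]}$-type with a non-symplectic automorphism of odd prime order $p$ are unirational. There are exactly six exceptions. Four of them, one for each $p=3,5,7,11$, have Kodaira dimension zero: they are birational to the Kuga--Sato varieties of the cusp forms $\eta(\tau)^m\eta(p\tau)^m$, where $m=24/(p+1)$. One is of general type, and one is a sevenfold carrying a holomorphic $6$-form.
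\end{abstract}

\maketitle

\section{Introduction}

Boissi\`ere, Camere and Sarti showed in \cite{BCS} that irreducible holomorphic symplectic (IHS) manifolds of $K3^{[n]}$-type with a non-symplectic automorphism of odd prime order $p$ are parametrized by complex ball quotients. The action on cohomology has three numerical invariants $(p,m,a)$: the orthogonal complement $S$ of the invariant lattice $T$ has rank $(p-1)m$ and discriminant $p^a$. The lattice $T$ is marked, and the moduli space is a Zariski open subset of a ball quotient $\cM(p,m,a)$ of dimension $m-1$. That paper ends, in \cite[\S 7.3]{BCS}, with the problem of the rationality of these spaces.

Here we show that the answer is negative for every prime for which the ball can have positive dimension, and we find all the fourfolds for which unirationality fails. Denote by $W_p^k$ the Kuga--Sato variety parametrizing elliptic curves with a point of order $p$ and $k$ further points.

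\begin{theorem}\label{main}
Let $(p,m,a)$ be the invariants of a non-symplectic automorphism of odd prime order on a fourfold of $K3^{[2]}$-type. Then $\cM(p,m,a)$ is unirational, except in the following six cases, where it is not even rationally connected.
\begin{center}
\begin{tabular}{c|c|l}
$(p,m,a)$ & dimension & birational type\\ \hline
$(11,2,2)$ & $1$ & the elliptic curve $X_1(11)$\\
$(7,3,3)$ & $2$ & the elliptic modular $K3$ surface $W_7^1$\\
$(5,4,4)$ & $3$ & Schoen's rigid Calabi--Yau threefold $W_5^2$\\
$(3,6,6)$ & $5$ & the fivefold $W_3^4$, of Kodaira dimension zero\\
$(3,7,7)$ & $6$ & general type\\
$(3,8,6)$ & $7$ & has a non-zero holomorphic $6$-form
\end{tabular}
\end{center}
\end{theorem}

The first four rows are the solutions of $a=m=24/(p+1)\geq2$. In each of them the unique canonical form of the moduli space is given by $\eta(\tau)^m\eta(p\tau)^m$. The first five types are those of natural automorphisms of Hilbert squares, so the theorem applies equally to the moduli spaces of $K3$ surfaces with marked invariant lattice of Dolgachev and Kond\=o \cite{DK}. The last row is the case $T=\langle6\rangle\oplus E_6^\vee(3)$.

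If the marking is forgotten, the moduli spaces of $K3$ surfaces with $p=3$ were proved rational, with two possible exceptions, by Ma, Ohashi and Taki \cite{MOT}. Several small marked quotients are classical; for instance $\cM(3,5,5)$ is the space of marked cubic surfaces \cite{ACT1}. Naruki \cite{Nar} found a $K3$ surface which is a ball quotient over $\IZ[e^{2\pi i/7}]$, and the second row should be regarded as a moduli interpretation of his example. The curve in the first row reflects the classical fact that $X(11)$ is a Galois cover of $\IP^1$ with branching $(2,3,11)$. For $p=2$, Gritsenko and Hulek \cite{GH} showed that marked Enriques surfaces have a moduli space of general type. To our knowledge the last four rows, and the completeness of the list, are new.

In \S\ref{uni} we parametrize the unirational quotients by Deligne--Mostow configurations together with a dihedral cover of the line. In \S\ref{kuga} we obtain the Kuga--Sato varieties from Halphen surfaces of index $p$. In \S\ref{gen} and \S\ref{seven} we treat the last two rows with Borcherds products, following the quasi-pullback method of \cite{GHS}. Finally, in \S\ref{final} we conclude and discuss arbitrary $n$.

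\section{Preliminary notions}

\subsection{Lattices}

Root lattices are negative definite, and $A_S=S^\vee/S$ is the discriminant group of a lattice $S$. We put $\zeta=e^{2\pi i/p}$, $\cO=\IZ[\zeta]$ and $\pi=1-\zeta$.

\begin{defi}
A \emph{lattice of type $(p,m,a)$} is an even lattice $S$ of signature $(2,(p-1)m-2)$ and discriminant $p^a$, with an isometry $\rho$ of order $p$ that has no non-zero fixed vector and acts trivially on $A_S$. Replacing $\rho$ by a power, we assume that the eigenspace $S(\zeta)\subset S\otimes\IC$ contains positive vectors. We put
\[
\Omega_S=\{x\in\IP(S(\zeta))\mid (x,\bar x)>0\},\qquad
\Gamma_S=\{g\in O(S)\mid g\rho=\rho g,\ g_{|A_S}=\mathrm{id}\}.
\]
\end{defi}

The lattice $S$ is an $\cO$-module of rank $m$, and $\pi S^\vee\subset S$. Let $c$ be a purely imaginary generator of the inverse different of $\cO$. Then $(x,y)=\Tr(c\langle x,y\rangle)$ for a unique skew-Hermitian $\cO$-valued form $\langle\,,\rangle$, and both forms give the same dual lattice. Modulo $\pi$ this form is alternating, with radical $\pi S^\vee/\pi S\cong A_S$. Hence $a\leq m$ and $a\equiv m\pmod 2$. Evenness is automatic, because $\sum_j(x,\rho^jx)=0$.

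\begin{prop}\label{unique}
For $m\geq2$ and $p\leq11$ there is at most one lattice of type $(p,m,a)$, up to isomorphism.
\end{prop}

\begin{proof}
This is known, see \cite{BC}; we recall the reason. Away from $\pi$ the skew-Hermitian lattice is self-dual. At $\pi$ it is the sum of a hyperbolic self-dual part of rank $m-a$ and a $\pi$-modular part of rank $a$, and the latter is determined by its determinant modulo norms \cite{Jac}. This determinant is fixed by the signatures and the product formula, so there is one genus. The form is indefinite, $\cO$ has class number one, and only one finite prime ramifies over the real subfield. Shimura's class number formula \cite{Shi} then gives a single class.
\end{proof}

We can thus write $\cM(p,m,a)=\Omega_S/\Gamma_S$. For $m=1$ this is a point.

\begin{lemma}\label{dominate}
Suppose that $m\geq 2$, $p\leq 11$, and that the types $(p,m,a)$ and $(p,m,a')$ exist, with $a<a'$. Then $\cM(p,m,a')$ dominates $\cM(p,m,a)$.
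\end{lemma}

\begin{proof}
Let $S$ be of type $(p,m,a')$. The quadratic space $A_S$ contains an isotropic line. This is clear if $a'\geq3$. If $a'=2$ then $a=0$, so the signature is divisible by $8$ and $A_S$ is a hyperbolic plane by Milgram's formula. The corresponding overlattice $S_0$ is of type $(p,m,a'-2)$, and $\Gamma_S\subset\Gamma_{S_0}$. Now iterate.
\end{proof}

\begin{lemma}\label{vector}
Let $\Lambda$ be of type $(p,m,a)$ and let $v\in\Lambda\setminus\pi\Lambda^\vee$. Then $S=\{x\in\Lambda\mid\langle x,v\rangle\in\pi\cO\}$ is of type $(p,m,a+2)$. Every $g\in\Gamma_\Lambda$ with $gv\equiv v\pmod{\pi\Lambda}$ belongs to $\Gamma_S$.
\end{lemma}

\begin{proof}
The index of $S$ is $p$, and $S^\vee=\Lambda^\vee+\cO\pi^{-1}v$. Since $\langle v,v\rangle\in\pi\cO$, we have $\pi S^\vee\subset S$. This proves the first assertion. The isometry $g$ preserves $S$. For $x\in\Lambda^\vee$ we have $gx-x\in\Lambda$ and $\langle gx-x,v\rangle=\langle x,g^{-1}v-v\rangle\in\pi\cO$. So $g$ is the identity on $\Lambda^\vee/S$, which is the orthogonal of the isotropic line $\Lambda/S\subset A_S$. In odd characteristic such an isometry is trivial.
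\end{proof}

\subsection{IHS manifolds and their moduli spaces}

Let $L$ be the $K3^{[n]}$ lattice, and let $\rho\in O(L)$ be induced by a non-symplectic automorphism of order $p$. Put $T=L^\rho$ and $S=T^\perp$. By \cite[Corollary 6.5]{BCS}, the moduli space of $K(T)$-general $(\rho,T)$-polarized manifolds is Zariski open in $\Omega_S/\Gamma_T^{\rho,\xi}$. Here $\Gamma_T^{\rho,\xi}$ is the restriction to $S$ of the group of monodromy operators that fix $T$ pointwise and commute with $\rho$.

\begin{lemma}\label{group}
The lattice $S$ is of type $(p,m,a)$ with $(p-1)m\leq22$ and $a\leq24-(p-1)m$. The type $(3,8,8)$ does not occur. For $n=2$, neither do $(3,9,5)$ and $(3,10,4)$. If $n\neq p+1$, then $\Gamma_T^{\rho,\xi}=\Gamma_S$.
\end{lemma}

\begin{proof}
Write $L=v^\perp$ in the Mukai lattice, which is even unimodular of signature $(4,20)$, with $v$ primitive and $v^2=2n-2$. The monodromy group consists of the orientation preserving isometries acting by $\pm1$ on $A_L$ \cite{Mar}. These extend to the Mukai lattice with $v\mapsto\pm v$, and $\rho$ extends fixing $v$. Let $\widetilde T$ be its invariant lattice. Then $S=\widetilde T^\perp$ and $A_S\cong A_{\widetilde T}$, which gives the first assertion.

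In type $(3,8,8)$, the lattice $\widetilde T(1/3)$ would be even unimodular of signature $(2,6)$, which is impossible. For $n=2$ we have $A_T\cong\IZ/2\IZ\oplus(\IZ/p\IZ)^a$, so $a\leq\operatorname{rank}T$, and this excludes $(3,10,4)$. In type $(3,9,5)$, the lattice $T(1/3)$ would be even of discriminant $2$ and signature $(1,4)$, against Milgram's formula.

An element of $\Gamma_S$ extends by the identity on $\widetilde T$, and this gives a monodromy operator. Conversely, a monodromy operator fixing $T$ has an extension acting on $\widetilde T$ either trivially or as the reflection in $v$. In the first case it is trivial on $A_S$. The second case needs $v/(n-1)\in\widetilde T^\vee$, so $n=2$ or $n=p+1$. For $n=2$ this reflection is trivial on $A_{\widetilde T}$.
\end{proof}

\subsection{Modular forms}\label{forms}

In this subsection $p=3$, $m\geq 3$ and $\theta=\zeta-\zeta^{-1}=\sqrt{-3}$. A modular form of weight $k$ is a holomorphic function on the cone over $\Omega_S$, homogeneous of degree $-k$, on which an arithmetic group acts by a character of finite order. By Koecher's principle it is zero if $k<0$ and constant if $k=0$. Invariant forms of top degree on $\Omega_S$ correspond to modular forms of weight $m$ with the determinant character.

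A \emph{root} is a vector $r\in S$ with $r^2=-2$, and its \emph{mirror} is $r^\perp\cap\Omega_S$. The triflection that acts as $\rho$ on $\cO r\cong A_2$ and trivially on the complement belongs to $\Gamma_S$. We call $r$ \emph{split} if $r/\theta\in S^\vee$, that is, if $\cO r$ is an orthogonal summand of $S$. Two distinct split mirrors that meet are orthogonal.

Let $K$ be an even negative definite lattice of rank $28-2m$ with $N$ roots, and let $\gamma\colon A_S\to A_K$ be an anti-isometry. It glues $S\oplus K$ to the even unimodular lattice of signature $(2,26)$. The quasi-pullback of Borcherds' form $\Phi_{12}$ is a non-zero $\Gamma_S$-invariant form $\Phi_\gamma$ of weight $12+N/2$. Its divisor is the sum of the hyperplanes $\delta^\perp$, over the pairs $\pm(\delta,\kappa)\in S^\vee\oplus K^\vee$ of square $-2$ in the glued lattice with $\delta^2<0$; see \cite{Bor} and \cite[\S8]{GHS}. Counting the $\delta$ that are $\IQ(\zeta)$-multiples of a root $r$, we get
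\begin{equation}\label{order}
\operatorname{ord}_{r^\perp}\Phi_\gamma=
\begin{cases}3&\text{if $r$ is not split,}\\
3+3\,n(\gamma(r/\theta))&\text{if $r$ is split.}\end{cases}
\end{equation}
Here $n(\cdot)$ is the number of vectors of square $-4/3$ in a class of $A_K$. The discriminant form of an even $3$-elementary lattice is determined by its length and its signature modulo $8$. This will ensure the existence of $\gamma$.

We write $K_{12}$ for the negative definite Coxeter--Todd lattice \cite{CS}. It is an $\cO$-lattice of rank $6$ with $K_{12}^\vee=\theta^{-1}K_{12}$. It has no roots, and it has $756$ minimal vectors, of square $-4$. The complex reflections of order two in these vectors generate its unitary group, which is irreducible. If two minimal vectors $x,y$ are congruent modulo $\theta$, then $x=\zeta^jy$ for some $j$. Indeed, the three vectors $x-\zeta^jy$ have average square $-8$, while non-zero vectors of $\theta K_{12}$ have square at most $-12$.

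\section{Unirational ball quotients}\label{uni}

Let $p\leq11$, and let $k_1,\dots,k_N$ be integers with $0<k_i<2p$, $k_i\neq p$ and $\sum k_i=4p$. Assume that the sum of fractional parts $\sum_i\{jk_i/2p\}$ equals $1$ or $N-1$ for every $j\not\equiv\pm1\pmod{2p}$ prime to $2p$. Put $I=\{i\mid k_i\text{ is even}\}$.

Given distinct points $t_1,\dots,t_N\in\IP^1$, let $U$ be the complement of small discs around them. Let $\cL$ be the local system of free $\cO$-modules of rank one on $U$ with monodromy $\alpha_i=\exp(2\pi\sqrt{-1}\,k_i/2p)$ around $t_i$. The reduction $\cL/\pi\cL$ is the sign local system, with coefficients in $\IF_p$, of the double cover $y^2=f(t)$ branched at the $t_i$ with $i\notin I$.

\begin{lemma}\label{DMlattice}
The module $\Lambda=H^1(U,\partial U;\cL)$ is a lattice of type $(p,N-2,a)$. Here $a=|I|$ if some $k_i$ is odd, and $a=N-2$ otherwise.
\end{lemma}

\begin{proof}
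The module $\Lambda\cong H_1(U;\cL)$ is free of rank $N-2$. The intersection form is skew-Hermitian, and it identifies $\Lambda^\vee$ with $H^1(U;\cL)$ modulo torsion. By \cite[\S2]{DM} and our assumption, it has signature $(1,N-3)$, up to sign, at one place and is definite at the others. The real units of $\cO$ take all possible signs. So we can choose $c$ such that $\Tr(c\langle\,,\rangle)$ has exactly two positive directions.

The element $1-\alpha_i$ is a unit for $i\notin I$ and generates $\pi\cO$ for $i\in I$. We get an exact sequence
\begin{equation}\label{seq}
0\to\Lambda\to H^1(U;\cL)\to H^1(\partial U;\cL)=\bigoplus_{i\in I}\IF_p\to H^2(U,\partial U;\cL)\to0.
\end{equation}
If some $k_i$ is odd, the last term vanishes and $H^1(U;\cL)$ is torsion free. Otherwise the last term and the torsion of $H^1(U;\cL)$ both have order $p$.
\end{proof}

We shall use the following weights, where exponents denote repetitions. The assumption on the fractional parts is checked directly.
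\begin{center}
\begin{tabular}{c|c|c||c|c|c}
$p$&$(k_i)$&$(m,a)$&$p$&$(k_i)$&$(m,a)$\\ \hline
$3$&$(2^2,4^2)$&$(2,2)$&$5$&$(3^4,6,2)$&$(4,2)$\\
$3$&$(2^4,4)$&$(3,3)$&$5$&$(3^6,2)$&$(5,1)$\\
$3$&$(2^6)$&$(4,4)$&$7$&$(5^2,8,10)$&$(2,2)$\\
$3$&$(1^{12-2k},2^k)$, $k\leq5$&$(10-k,k)$&$7$&$(5^4,8)$&$(3,1)$\\
$5$&$(4^3,8)$&$(2,2)$&$11$&$(9^3,17)$&$(2,0)$\\
$5$&$(4^5)$&$(3,3)$&&&
\end{tabular}
\end{center}

Consider a family of such configurations over an irreducible smooth variety $B$, given by the polynomial $f$ and the ordered points $t_i$, $i\in I$. In the last row we also order the roots of $f$. We suppose that the family dominates the moduli space of configurations. We extend $\cL$ to the family as the tensor product of the sign system of $y^2=f$ and the local system of the $p$-th root of a polynomial.

\begin{lemma}\label{criterion}
Suppose that we are given on $B$ a square root $y_i$ of $f(t_i)$ for every $i\in I$.
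\begin{enumerate}
\item The variety $B$ dominates $\cM(p,m,a)$.
\item Suppose moreover that some $k_i$ is odd. Assume that we are given a family of non-trivial torsors under $\cL/\pi\cL$, unramified over each $t_i$ with $i\in I$, with a marked point over each such $t_i$. Then $B$ dominates $\cM(p,m,a+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{seq}, $A_\Lambda$ is a subquotient of the sum of the fibres of $\cL/\pi\cL$ at the $t_i$, $i\in I$. The $y_i$ trivialize these fibres, so the monodromy lies in $\Gamma_\Lambda$. The period map is algebraic by Borel's theorem. It is dominant, because it is a local isomorphism on the moduli space of configurations \cite[\S3]{DM}. This proves (1).

In (2), on the boundary circles with $i\notin I$ a torsor has a unique trivialization, and on the others the marked points give one. We obtain a monodromy invariant class in $H^1(U,\partial U;\cL/\pi\cL)=\Lambda/\pi\Lambda$. Its image in $H^1(U;\cL/\pi\cL)=\Lambda^\vee/\pi\Lambda^\vee$ is non-zero. Now apply Lemma \ref{vector}.
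\end{proof}

\begin{theorem}\label{unirational}
The variety $\cM(p,m,a)$ is unirational for the types in the table, for $(3,10-k,k+2)$ with $0\leq k\leq3$, and for $(5,5,3)$.
\end{theorem}

\begin{proof}
{\bf The table.} If all the $k_i$ are even, or all odd, take for $B$ the space of ordered configurations. For $(1^2,2^5)$ take $f=t$, branched at $0$ and $\infty$, and $t_i=y_i^2$. In the remaining cases $|I|\leq\deg f+1$. So the data $(t_i,y_i,f)$ with $f(t_i)=y_i^2$ form an open subset of an affine bundle over the space of the $(t_i,y_i)$. In all cases $B$ is rational and Lemma \ref{criterion}(1) applies.

{\bf The types $(3,10-k,k+2)$.} We use curves of bidegree $(3,3)$ on $\IP^1\times\IP^1$ with $k$ nodes. Blow up $k\leq3$ general points, with exceptional curves $E_i$, and put $D=(3,3)-2\sum E_i$. On this del Pezzo surface $D$ is nef and big, hence base point free. By Kawamata--Viehweg vanishing, $|D|$ cuts the complete linear system on each $E_i$ and on each smooth fibre of the first projection. So a general member is a smooth irreducible triple cover of $\IP^1$, simply branched, and unramified over the images $t_i$ of the $E_i$. The discriminant of its equation is $f(t)\prod(t-t_i)^2$, where $f$ has $12-2k$ simple roots.

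This cover is a non-trivial torsor under the sign system of $y^2=f$. Its fibre over $t_i$ consists of two points of $E_i$ and a third point, which we mark. Choosing one of the two points, say $q_i\in E_i$, orders the fibre and so determines $y_i$.

The incidence variety of the curves and the points $q_i$ is cut out by $k$ equations. Curves containing $j\geq1$ of the $E_i$ have codimension greater than $j$ in $|D|$, so every component of the incidence variety dominates $|D|$. Over general $(q_i)$ the incidence condition is linear. Letting the blown-up points vary, we get a rational parameter space $B$.

The nodal curves have $15-k-6=9-k$ moduli, as do the configurations. The configuration determines the triple cover and the nodal curve up to finitely many choices. The second projection is then given by the pencil residual to the first in the dualizing system. So $B$ dominates the configurations, and Lemma \ref{criterion}(2) applies.

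{\bf The type $(5,5,3)$.} We use the weights $(3^6,2)$ with the last point at $\infty$. Put $u=t^2-4$. For general parameters $s_1,s_2$, put $\tau_j=s_j+s_j^{-1}$ and $Q=(t-\tau_1)(t-\tau_2)$. Let $P_0$ be the cubic polynomial that agrees to first order at $\tau_j$ with the branch of $u^{5/2}$ taking the value $(s_j-s_j^{-1})^5$. With two more parameters $w,\beta$, set
\[
P=P_0+Q^2\ell,\qquad \ell=\tfrac12(w^5+w^{-5})\,t+\beta,\qquad f=(P^2-u^5)/Q^2.
\]
Then $f$ is a sextic whose leading coefficient is the square of $y_\infty=\frac12(w^5-w^{-5})$. For general $\ell$ it does not vanish at the roots of $Qu$. A double root at any other given point determines $\ell$ up to two choices. So for general $\ell$ the curve $C\colon y^2=f$ is smooth of genus two. Let $\iota$ be its hyperelliptic involution.

Since $(P+Qy)(P-Qy)=u^5$, the function $\psi=(P+Qy)/(P-Qy)$ has divisor $5(Z-\iota Z)$, where $Z$ consists of one point over each root of $u$. As $Z$ is not a fibre of $t$, it is not linearly equivalent to $\iota Z$. So $z^5=\psi$ is a non-trivial \'etale cover of $C$. Its quotient by $(y,z)\mapsto(-y,z^{-1})$ is a non-trivial torsor under $\cL/\pi\cL$. At the point at infinity given by $y_\infty$ we have $\psi=w^{10}$, and we mark $z=w^2$.

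The class of $Z-K_C$ is $5$-torsion, and $h^0(Z)=1$. So the configuration determines $Z$, the coordinate $t$, the function $P+Qy$, and hence $(s_1,s_2,w,\beta)$, up to finitely many choices. This rational fourfold therefore dominates the configurations, and Lemma \ref{criterion}(2) applies.
\end{proof}

\section{Kuga--Sato varieties}\label{kuga}

\begin{theorem}\label{KS}
Let $p\in\{3,5,7,11\}$ and $m=24/(p+1)$. Then $\cM(p,m,m)$ is birational to $W_p^{m-2}$.
\end{theorem}

We attach to $p$ a root lattice $R\subset E_8$ of rank $r=10-m$, spanned by a subdiagram, and two Kodaira types:
\begin{center}
\begin{tabular}{c|cccc}
$p$&$11$&$7$&$5$&$3$\\ \hline
$R$&$E_8$&$E_7$&$E_6$&$D_4$\\
$F$&$II^*$&$III^*$&$IV^*$&$I_0^*$\\
$G$&$II$&$III$&$IV$&$I_0^*$
\end{tabular}
\end{center}
A base change of degree $p$ turns a fibre of type $F$ into one of type $G$. The Euler numbers satisfy $e(G)=m=12-e(F)$.

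\subsection{Halphen surfaces}

Let $N=\IZ h\oplus\IZ e_1\oplus\dots\oplus\IZ e_9$ be the Picard lattice of the plane blown up nine times, and put $\delta=3h-\sum e_i$. Then $\delta^\perp=E_8\oplus\IZ\delta$ has the simple roots $h-e_1-e_2-e_3$ and $e_i-e_{i+1}$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $R$, let $\vartheta$ be its highest root, and put $\alpha_0=p\delta-\vartheta$.

The group $E_8/R$ is free of rank $m-2$. So $W_p^{m-2}$ parametrizes pairs $(E,\varphi)$, where $E$ is an elliptic curve and $\varphi\colon\delta^\perp\to\Pic^0(E)$ is a homomorphism with $\varphi(R)=0$ and $\varphi(\delta)$ of order $p$. We work over a dense open subset $V$ on which the only roots in $\ker\varphi$ are those of $R\oplus\IZ p\delta$. We shrink $V$ whenever needed.

Extend $\varphi$ to $N\to\Pic(E)$ by sending $e_9$ to the origin. Embed $E$ in $\IP^2$ by $\varphi(h)$, and blow up successively the points $\varphi(e_i)$ on the strict transforms of $E$. We obtain a surface $Y$ with $\Pic(Y)=N$ and a curve $E\in|-K_Y|$, such that restriction to $E$ is $\varphi$.

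If $\alpha\in\ker\varphi$ is a root, then Riemann--Roch and the sequence
\[
0\to\cO_Y(\alpha+K_Y)\to\cO_Y(\alpha)\to\cO_E\to0
\]
show that $\alpha$ or $-\alpha$ is effective. The effective one is the positive root, because $Y$ has an ample class that is positive on the simple roots. Every $(-2)$-curve is disjoint from $E$, so its class lies in $\ker\varphi$. It follows that the $(-2)$-curves are the indecomposable positive roots of $\ker\varphi$, namely $\alpha_0,\dots,\alpha_r$; compare \cite{Har}. They support a divisor $F$ of class $p\delta$, of the Kodaira type in the table.

The divisors $pE$ and $F$ are disjoint and linearly equivalent. They define a relatively minimal genus one fibration $t\colon Y\to\IP^1$ with $\operatorname{div}(t)=pE-F$. All fibres other than $F$ are irreducible.

\subsection{The $K3$ cover}

Let $X\to\IP^1$ be the relatively minimal model of the base change $t=s^p$. Let $\sigma$ be the automorphism of $X$ induced by $s\mapsto\zeta s$. These objects form a smooth projective family over $V$.

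\begin{lemma}\label{cover}
The surface $X$ is a $K3$ surface, and $\sigma$ is non-symplectic with invariants $(p,m,m)$. The invariant lattices $T\subset H^2(X,\IZ)$ form a trivial local system on $V$.
\end{lemma}

\begin{proof}
The fibre over $s=0$ is an \'etale cover of $E$. It is reduced, and $\sigma$ acts freely on it. The fibre $G$ over $\infty$ is not multiple, since $F$ has local sections, and it has the type in the table. Thus $e(X)=p(12-e(F))+e(G)=(p+1)m=24$, and there are no multiple fibres. By the canonical bundle formula $X$ is a $K3$ surface. The quotient $X/\sigma$ is rational, so $\sigma$ is non-symplectic.

For an elliptic curve over $\IC((t))$ with additive reduction, the torsion subgroup maps isomorphically onto the component group. The component groups of $F$ and $G$ have the same order. So pulling back local sections gives a canonical bijection between the simple components of $F$ and those of $G$. The fibre $G$ has at most one other component. Therefore $\sigma$ and the monodromy over $V$ preserve every component of $G$.

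The fixed locus lies in $G$, and by the Lefschetz formula its Euler number is $e(G)=m$. For an automorphism of a $K3$ surface with invariants $(p,m',a)$, the fixed locus has Euler number $24-pm'$ and first Betti number $m'-a$ \cite{AST}. Hence $m'=m$. All curves in $G$ are rational, so $a=m$.

Finally, $T\otimes\IQ$ is spanned by classes of $\sigma$-invariant divisors. Up to components of $G$, these are rational multiples of pull-backs from $Y$. Both $\Pic(Y)=N$ and the components of $G$ are constant over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KS}]
By Lemma \ref{cover} and Borel's theorem we get an algebraic period map $V\to\cM(p,m,m)$. Both varieties have dimension $m-1$, so it suffices to prove that this map is injective.

Suppose that $(E,\varphi)$ and $(E',\varphi')$ have the same image. Elements of $\Gamma_S$ extend by the identity on $T$. So there is an equivariant Hodge isometry between the two $K3$ surfaces which is the identity on $T$. It preserves an ample class, because the family has a $\sigma$-invariant polarization. By the Torelli theorem it comes from an equivariant isomorphism $X\to X'$.

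This isomorphism preserves the class of a fibre. It therefore descends to an isomorphism $Y\to Y'$ of the relatively minimal models of the quotients. Let $g$ be the induced isometry of $N$. The components of $G$ are preserved, hence so are the simple components of $F$, and thus $g$ fixes all the $\alpha_i$.

For $x\in N$, the class $gx-x$ pulls back to zero on $X$, so it is a rational combination of fibre components. It is also orthogonal to all the $\alpha_i$, so $gx=x+c(x)\delta$ with $c$ linear. The equality $(gx)^2=x^2$ gives $c(x)(x\cdot\delta)=0$, and so $c=0$. Hence the isomorphism $Y\to Y'$ respects the markings. Restricting it to the multiple fibres identifies $(E,\varphi)$ with $(E',\varphi')$.
\end{proof}

\begin{cor}\label{kodaira}
For $m=24/(p+1)\geq2$, a smooth projective model of $\cM(p,m,m)$ has all its plurigenera equal to one.
\end{cor}

\begin{proof}
The form $f=\eta(\tau)^m\eta(p\tau)^m$ has weight $m$ for $\Gamma_1(p)$. It has a simple zero at every cusp and no other zero. Being a cusp form, it gives a canonical form $f\,d\tau\wedge dz_1\wedge\dots\wedge dz_{m-2}$ on a smooth projective model of $W_p^{m-2}$ \cite{Del}.

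Conversely, an $l$-canonical form is given by a modular form of weight $lm$. Near a cusp, with local parameter $q$, the family extends with special fibre $\mathbb{G}_m^{m-2}$, and $d\tau$ is a multiple of $dq/q$. So the modular form vanishes to order at least $l$ at every cusp, and it is a constant multiple of $f^l$.
\end{proof}

\section{A ball quotient of general type}\label{gen}

\begin{theorem}\label{general}
The variety $\cM(3,7,7)$ is of general type.
\end{theorem}

By Proposition \ref{unique} we can take $S=\cO^7$ with $(x,y)=-2\operatorname{Re}h(x,y)$, where $h$ is the standard Hermitian form of signature $(6,1)$. Then $S^\vee=\theta^{-1}S$, and $\Gamma_S$ is the principal congruence subgroup of level $\theta$. The roots are the vectors with $h(r,r)=1$, and all of them are split. We use that a positive definite self-dual Hermitian $\cO$-lattice of rank at most $6$ is either the standard lattice $\cO^j$ or the Coxeter--Todd lattice \cite{Fei}.

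\begin{lemma}\label{extension}
Let $k$ be divisible by $6$. A $\Gamma_S$-invariant modular form of weight $7k$ that vanishes to order at least $2k$ on every mirror defines a $k$-canonical form on any smooth projective model of $\cM(3,7,7)$.
\end{lemma}

\begin{proof}
We examine the toroidal compactification.

{\bf The interior.} The map $g\mapsto(g-1)/\theta \bmod\theta$ is a homomorphism from $\Gamma_S$ to an $\IF_3$-vector space, and its kernel is torsion free. So the stabilizer of a point is an elementary abelian $3$-group. For an element $g$ of it, the eigenvalues of $(g-1)/\theta$ differ by units. Hence $S$ is the orthogonal sum of the eigenlattices of the stabilizer, and these are self-dual.

The point lies in the span of one eigenlattice, and the orthogonal complement of that eigenlattice is definite. If the complement is $\cO^j$, the stabilizer is generated by scalars and triflections, and the quotient is smooth. If it is the Coxeter--Todd lattice, we get the singularity $\frac13(1,1,1,1,1,1)$, which is canonical. The branch divisors are the mirrors, with ramification index $3$. So the pluricanonical form extends over a resolution of the interior.

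{\bf The cusps.} Let $e$ be a primitive isotropic vector. Choose an isotropic vector $e'$ with $h(e,e')=1$; their orthogonal complement is $\cO^5$. We write the points of the ball as $e'+z+we$, with $z\in\IC^5$ and $|z|^2+2\operatorname{Re}w<0$. Modulo scalars, the stabilizer of the cusp is generated by the maps $z_i\mapsto\zeta z_i$ and by the Heisenberg group
\[
(z,w)\mapsto(z+\lambda,\ w+b-h(z,\lambda)),\qquad
\lambda\in\theta\cO^5,\quad b\in\theta\cO,\quad b+\bar b=-|\lambda|^2.
\]
The quotient of a neighbourhood of the cusp by the Heisenberg group is a punctured disc bundle over $(\IC/\theta\cO)^5$, with fibre coordinate $q=\exp(2\pi w/\sqrt3)$.

The map $z_i\mapsto\zeta z_i$ has three fixed points on $\IC/\theta\cO$, namely the points of $\cO/\theta\cO$. The hyperplanes $z_i\in\cO$ are mirrors, so this map fixes pointwise the fibres over those points. Thus the stabilizers along $q=0$ are generated by reflections. The compactification is smooth there, and $q=0$ is not a ramification divisor. Since $dw$ is a multiple of $dq/q$, it remains to show that our form vanishes to order at least $k$ in $q$.

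Let $F_\nu(z)q^\nu$ be its leading term. Invariance gives
\[
F_\nu(z+\lambda)=\exp\bigl(2\pi\nu(h(z,\lambda)-b)/\sqrt3\bigr)F_\nu(z).
\]
In the variable $z_1$, this is a theta function with $3\nu$ zeros on $\IC/\theta\cO$. It vanishes to order at least $2k$ at three points, so $\nu\geq2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $K=K_{12}\oplus A_2$ in \S\ref{forms}. It has six roots, so each $\Phi_\gamma$ has weight $15$. Let $\Phi$ be the product of the $\Phi_\gamma$ over all anti-isometries $\gamma$, and let $M$ be their number.

Fix a root $r$. By Witt's theorem, $\gamma(r/\theta)$ runs uniformly through the classes of $A_K$ of square $-4/3$ modulo $2$. There are at most $3^6+3^3=756$ such classes. Together they contain the $756$ minimal vectors of $K_{12}^\vee$. So the average of $n(\gamma(r/\theta))$ is at least $1$. By \eqref{order}, the form $\Phi$, of weight $15M$, vanishes to order at least $6M$ on every mirror.

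Let $k=3Mj$ with $j$ even. Then $\Phi^j$ has weight $5k$ and vanishes to order at least $2k$ on the mirrors. By Lemma \ref{extension}, multiplication by $\Phi^j$ embeds the space of $\Gamma_S$-invariant modular forms of weight $2k$ into the space of $k$-canonical forms. The dimension of the former grows like $k^6$.
\end{proof}

\section{A special case: $T=\langle6\rangle\oplus E_6^\vee(3)$}\label{seven}

\begin{theorem}\label{sixform}
A smooth projective model of $\cM(3,8,6)$ has a non-zero holomorphic $6$-form.
\end{theorem}

We shall find two boundary divisors that each have a canonical form, and show that these two forms cannot both be residues. Let $H=U\oplus U$ be the lattice of type $(3,2,0)$. By Proposition \ref{unique},
\[
S\cong H\oplus K_{12}\cong H\oplus A_2^{\oplus6}.
\]

\begin{lemma}\label{cusps}
The toroidal compactification of $\cM(3,8,6)$ has two disjoint boundary divisors whose smooth models have positive geometric genus.
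\end{lemma}

\begin{proof}
Let $e$ be a primitive isotropic $\cO$-line in the summand $H$ of the first decomposition. Then $e^\perp/e=K_{12}$. An isometry preserving $e$ acts on $A_S\cong A_{K_{12}}$ through its action on $e^\perp/e$.

If this isometry lies in $\Gamma_S$, it multiplies each minimal vector of $K_{12}$ by a cube root of unity, by \S\ref{forms}. By irreducibility it acts on $K_{12}$ as a scalar. The boundary divisor of $e$ is therefore the quotient of an abelian sixfold by a finite group whose linear parts are sixth roots of unity. The volume form is invariant. It is square integrable, so it extends to any resolution of the quotient.

Let $s$ be the isometry acting by $-1$ on one summand $A_2$ of the second decomposition and trivially on the rest. On $A_S$ it is the reflection in a class of square $-2/3$. The image of the stabilizer of $e$ is generated by reflections in classes of square $-4/3$. The spinor norm, suitably normalized, is trivial on the latter reflections and non-trivial on the former. So $e$ and $s(e)$ are not $\Gamma_S$-equivalent. As $s$ normalizes $\Gamma_S$, their boundary divisors are isomorphic.
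\end{proof}

\begin{lemma}\label{onedim}
The space of $\Gamma_S$-invariant holomorphic $7$-forms on $\Omega_S$ has dimension at most one.
\end{lemma}

\begin{proof}
Take $K=K_{12}$ in \S\ref{forms}, and fix $\gamma$. The form $\Phi_\gamma$ has weight $12$. The non-zero vectors of $K_{12}^\vee$ of square greater than $-2$ have square $-4/3$, and each class contains $0$ or $3$ of them. So $\Phi_\gamma$ vanishes only on mirrors. Its order is $3$ on the non-split ones, and $3$ or $12$ on the split ones. Hence $\Phi_\gamma=\Psi^3$ for a modular form $\Psi$ of weight $4$; the use of such a cube root goes back to Allcock \cite{All}.

A non-zero invariant $7$-form is given by a modular form $F$ of weight $8$. Because of the triflections, the order of $F$ along each mirror is congruent to $2$ modulo $3$. So $G=F/\Psi^2$ has weight $0$ and the following properties:
\begin{enumerate}
\item it is invariant under all triflections in roots;
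\item its poles lie on split mirrors and have order at most $6$.
\end{enumerate}
It suffices to show that $G$ has no pole. We take successive leading terms along mirrors, in the spirit of Looijenga \cite{Loo}.

Suppose that $G$ has a pole of order $k_1$ on the mirror of $r_1$. By (1), $k_1$ is $3$ or $6$. The restriction $G_1$ of $(x,r_1)^{k_1}G(x)$ to this mirror is a non-zero meromorphic modular form of weight $-k_1$. It lives on the ball of the lattice $(\cO r_1)^\perp$, which is of type $(3,7,5)$. The split mirrors meeting $r_1^\perp$ are orthogonal to it, so $G_1$ again satisfies (1) and (2). Its weight is negative, so it has a pole.

After three such steps we get a non-zero form $G_3$ of weight at most $-9$ that satisfies (2). It lives on the ball of the lattice $U^{\oplus2}\oplus A_2^{\oplus3}$, of type $(3,5,3)$. On the orthogonal domain of this lattice, Gritsenko \cite[\S4]{Gri} constructed a modular form $\Delta$ of weight $3$. Its divisor is the sum of the $\delta^\perp$, over the pairs $\pm\delta$ of dual vectors of square $-2/3$. On the ball, $\Delta$ is non-zero and vanishes to order $3$ along every split mirror. Then $\Delta^2G_3$ is a non-zero holomorphic modular form of negative weight, which is absurd.
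\end{proof}

\begin{proof}[Proof of Theorem \ref{sixform}]
Let $Z$ be a resolution of the toroidal compactification on which the strict transforms $D_1,D_2$ of the divisors of Lemma \ref{cusps} are smooth. A section of $K_Z+D_1+D_2$ is holomorphic over the interior, so it pulls back to an invariant holomorphic form on $\Omega_S$. By Lemma \ref{onedim}, $h^0(K_Z+D_1+D_2)\leq1$. In the residue sequence
\[
H^0(K_Z+D_1+D_2)\to H^0(K_{D_1})\oplus H^0(K_{D_2})\to H^1(K_Z),
\]
the middle term has dimension at least $2$. Hence $H^1(K_Z)\neq0$. By Serre duality and Hodge symmetry, $H^0(\Omega_Z^6)\neq0$.
\end{proof}

\section{Conclusion and final remarks}\label{final}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{group} the moduli space is birational to $\cM(p,m,a)$. The six exceptional rows follow from Theorems \ref{KS}, \ref{general} and \ref{sixform}. By Corollary \ref{kodaira} and these theorems, each has a non-zero pluricanonical form or a non-zero holomorphic form of positive degree, so none is rationally connected. All six types occur: the first four by Lemma \ref{cover}, passing to Hilbert squares, and the last two by the classification in \cite{BCS0}.

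For the other types we may assume $m\geq2$, so $p\leq11$. By Lemmas \ref{group} and \ref{dominate}, it is enough to treat, for each $p$ and $m$, the largest non-exceptional value of $a$. The corresponding pairs $(m,a)$ are:
\begin{align*}
p=3:&\quad(2,2),(3,3),(4,4),(5,5),(6,4),(7,5),(8,4),(9,3),(10,2),(11,1);\\
p=5:&\quad(2,2),(3,3),(4,2),(5,3);\\
p=7:&\quad(2,2),(3,1);\\
p=11:&\quad(2,0).
\end{align*}
All but $(3,11,1)$ are covered by Theorem \ref{unirational}. In that last case $\pm\Gamma_S$ is the full unitary group. So $\cM(3,11,1)$ is birational to the moduli space of cubic threefolds \cite{ACT2}, which is unirational. \qed

\subsection{Compact quotients}

For $p\geq5$ the Hermitian form is definite at some place, so $\cM(p,m,a)$ is compact. The threefold $W_5^2$ is birational to the fibre square of the rational elliptic modular surface of $\Gamma_1(5)$. This fibre square has a rigid Calabi--Yau resolution \cite{Sch}. Theorem \ref{KS} shows that this Calabi--Yau threefold is birational to a compact quotient of the three-dimensional ball.

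\subsection{The role of the marking}

In \cite[\S7.3]{BCS} the group $\Gamma_T^{\rho,\xi}$ is said to have index two in the full unitary group of $S$. By Lemma \ref{group}, the index is the order of the image of that group in $O(A_S)$, and this can be much larger. This explains why Theorem \ref{main} is compatible with the rationality results of \cite{MOT}.

\subsection{Higher dimension and rationality}

By Lemma \ref{group}, Theorem \ref{main} holds for manifolds of $K3^{[n]}$-type for every $n\neq p+1$, apart from the two additional types $(3,9,5)$ and $(3,10,4)$. We have not decided those two. The unirational quotients of dimension at most two are rational, by the theorems of L\"uroth and Castelnuovo. In higher dimension our parametrizations do not in general prove rationality. In particular, we do not settle it for the moduli space of cubic threefolds.

\end{document}
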